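\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dummy}[theorem]{}

\begin{document}
\title{The matrix of $\psi^{3}$ from its fixed points modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barker and Snaith showed that the infinite $2$-adic upper triangular matrix attached to the automorphism $1 \wedge \psi^{3}$ of $bu \wedge bo$ is conjugate to the bidiagonal matrix with diagonal $1, 9, 9^{2}, \ldots$ and superdiagonal $1,1,1, \ldots$. We give a short proof which needs no spectral sequence and no explicit basis. The main point is that, once the Bott element is inverted, $\psi^{3}$ fixes only the constants modulo $2$.
\end{abstract}

\section{Introduction}

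Write $bu$ and $bo$ for the complex and real connective K-theory spectra, completed at $2$. Let $U_{\infty}\mathbb{Z}_{2}$ be the group of upper triangular matrices $(A_{l,k})_{l,k \geq 0}$ over the $2$-adic integers whose diagonal entries are units. Snaith \cite{SnTri} constructed an isomorphism
\[ \Psi : U_{\infty}\mathbb{Z}_{2} \stackrel{\cong}{\longrightarrow} {\rm Aut}^{0}_{bu}(bu \wedge bo) \]
onto the group of homotopy classes of left $bu$-module automorphisms acting trivially on mod $2$ homology. In particular the Adams operation $\psi^{3}$ on $bo$ gives rise to a matrix, that of $1 \wedge \psi^{3}$. The conventions are recalled in \S\ref{2.1}.

Our purpose is to give a short proof of the main theorem of Barker and Snaith \cite{BS}. It follows from Proposition \ref{3.2} and Theorem \ref{4.1}.

\begin{theorem}
\label{1.1}
The matrix $A$ of $1 \wedge \psi^{3}$ is conjugate in $U_{\infty}\mathbb{Z}_{2}$ to
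\[ B = \begin{pmatrix}
1 & 1 & 0 & 0 & \cdots \\
0 & 9 & 1 & 0 & \cdots \\
0 & 0 & 9^{2} & 1 & \cdots \\
0 & 0 & 0 & 9^{3} & \cdots \\
\vdots & \vdots & \vdots & \vdots & \ddots
\end{pmatrix} . \]
\end{theorem}

The substance of the theorem is that the superdiagonal entries $A_{k-1,k}$ are odd. Barker and Snaith prove this in $\pi_{*}(bu \wedge bo)$ modulo torsion. They expand generators of the summands of Mahowald's splitting in the basis of Clarke, Crossley and Whitehouse \cite{ccw}, and estimate the $2$-adic valuations of the coefficients. They then calculate the maps between the summands by the Adams spectral sequence and compare the results (see also \cite{SnBook}). Stanley and Whitehouse \cite{SW} follow the same strategy at odd primes. A related comparison of the summands of $bo \wedge bo$ with an explicit basis is made in (\cite{BOSS} \S3.4).

We shall see that no such comparison is required. Setting the Bott element equal to $1$ turns the homotopy modulo torsion into a ring $R$ of integer-valued polynomials, with one basis element from each summand. Since $3$ and $-1$ topologically generate the $2$-adic units, $\psi^{3} - 1$ has a one-dimensional kernel on $R/2R$. A strictly upper triangular matrix with one-dimensional kernel has no zero on its superdiagonal. Here the superdiagonal entries are $2$-adic integer multiples of the $A_{k-1,k}$, so the $A_{k-1,k}$ are odd. We never need to know the multipliers or the basis elements.

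This deduction, given in \S3, is what is new here. The description of $R$ in \S2 is classical. It goes back to Adams, Harris and Switzer \cite{AHS}, as does the use of $\mathbb{CP}^{\infty}$ to obtain it; see also (\cite{A} II.13), \cite{ccw} and (\cite{BOSS} \S\S3.2--3.3). We include a complete proof. The statement about the kernel is an algebraic form of the familiar description of the $K(1)$-local sphere as the fibre of $\psi^{3}-1$ (see \cite{Bo}), and is also proved directly. In \S4 we write down the conjugating matrix by a recursion on its rows. As I recall, later accounts of the theorem use an entrywise form of this recursion and credit it to Francis Clarke, so no novelty is claimed for it. Finally \S5, which is not needed for Theorem \ref{1.1}, treats the other Adams operations.

Apart from textbook K-theory, the only results assumed are Mahowald's splitting and Snaith's isomorphism, which are needed to define $A$.

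\section{Periodic homotopy of $bu \wedge bo$}

\begin{dummy}{\bf The matrix of an automorphism.}
\label{2.1}
All spectra, including smash products, are completed at $2$. Mahowald's splitting (\cite{Mah}; \cite{SnTri} \S2) is an equivalence of left $bu$-modules
\[ bu \wedge bo \simeq \bigvee_{k \geq 0} bu \wedge X_{k}, \]
where $X_{k}$ is a $(4k-1)$-connected finite spectrum with the rational homology of $S^{4k}$. It is the $4k$-fold suspension of an integral Brown--Gitler spectrum. (The summands are written $F_{4k}/F_{4k-1}$ in \cite{SnTri} and \cite{BS}; we follow the correction noted in \cite{SW} \S2.)

Snaith (\cite{SnTri} \S3) chooses left $bu$-module maps
\[ \iota_{k,l} : bu \wedge X_{k} \longrightarrow bu \wedge X_{l} \quad (l \leq k), \qquad \iota_{k,k} = 1, \]
and proves that the elements of ${\rm Aut}^{0}_{bu}(bu \wedge bo)$ are precisely the sums
\[ \sum_{l \leq k} A_{l,k} \, \iota_{k,l}, \qquad A \in U_{\infty}\mathbb{Z}_{2}, \]
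with $A$ uniquely determined. We call $A$ the matrix of the automorphism. In \cite{BS} this sum is denoted by $\Psi(A^{-1})$, owing to the order in which maps are composed there, and $A$ is the matrix to which their theorem refers (\cite{BS} \S3.5). Our argument applies to every choice of the splitting and of the $\iota_{k,l}$.

For an odd integer $q$, the operation $\psi^{q}$ acts trivially on $H^{*}(bo; \mathbb{Z}/2)$, which is generated over the Steenrod algebra by its bottom class. Hence $1 \wedge \psi^{q}$ has a matrix.
\end{dummy}

\begin{dummy}{\bf The ring $R$.}
\label{2.2}
We have $\pi_{*}(bu \wedge bu) \otimes \mathbb{Q} = \mathbb{Q}_{2}[u,v]$, where $u$ and $v$ are the Bott elements, of degree $2$, of the left and right factors. Complexification $c : bo \to bu$ identifies $\pi_{*}(bu \wedge bo) \otimes \mathbb{Q}$ with the subring $\mathbb{Q}_{2}[u,v^{2}]$. The Adams operations, the product $\mu : bu \wedge bu \to bu$ and realification $r : bu \to bo$ act on a polynomial $F(u,v)$ by
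\begin{gather*}
(1 \wedge \psi^{q})_{*}F = F(u,qv), \qquad \mu_{*}F = F(u,u), \\
(1 \wedge r)_{*}F = F(u,v) + F(u,-v),
\end{gather*}
the last because $cr = 1 + \psi^{-1}$.

Define $R$ to be the image of the $\mathbb{Z}_{2}$-algebra homomorphism
\[ \pi_{*}(bu \wedge bo) \longrightarrow \mathbb{Q}_{2}[u,v^{2}] \longrightarrow \mathbb{Q}_{2}[w^{2}], \qquad F(u,v) \mapsto F(1,w). \]
A left $bu$-module endomorphism of $bu \wedge bo$ acts $\mathbb{Q}_{2}[u]$-linearly on rational homotopy, so it induces a $\mathbb{Z}_{2}$-linear endomorphism of $R$. For $1 \wedge \psi^{q}$ this is $f(w) \mapsto f(qw)$.
\end{dummy}

\begin{proposition}
\label{2.3}
A polynomial $f \in \mathbb{Q}_{2}[w^{2}]$ lies in $R$ if and only if $f(q) \in \mathbb{Z}_{2}$ for every odd integer $q$.
\end{proposition}

\noindent{\bf Proof}

If $F$ comes from $\pi_{*}(bu \wedge bo)$ then $F(u,qu) = \mu_{*}(1 \wedge \psi^{q})_{*}F$ lies in $\pi_{*}(bu) = \mathbb{Z}_{2}[u]$. So the condition is necessary.

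For the converse we first produce some elements of $R$. Let $L$ be the Hopf bundle and let $x : \Sigma^{-2}\mathbb{CP}^{\infty} \to bu$ be the complex orientation with $ux = L-1$, so that $\psi^{q}(x) = ((1+ux)^{q}-1)/(qu)$. Let $\beta_{1}, \beta_{2}, \ldots$ be the basis of $\widetilde{bu}_{*}(\mathbb{CP}^{\infty})$ dual to $x, x^{2}, \ldots$. The class $b_{n} = (1 \wedge x)_{*}\beta_{n} \in \pi_{2n-2}(bu \wedge bu)$, viewed as a polynomial, satisfies
\[ b_{n}(u,qu) = \langle \psi^{q}(x), \beta_{n} \rangle = \frac{1}{q}\binom{q}{n}u^{n-1} \]
for all odd $q$. Hence $b_{n}(1,w) = \frac{1}{w}\binom{w}{n}$. Applying $1 \wedge r$ shows that
\begin{equation}
\label{eq1}
\frac{g(w) - g(-w)}{w} \in R
\end{equation}
when $g = \binom{w}{n}$, the case $n=0$ being trivial. By Newton's interpolation formula, every $g \in \mathbb{Q}_{2}[w]$ with $g(\mathbb{Z}) \subseteq \mathbb{Z}_{2}$ is a $\mathbb{Z}_{2}$-linear combination of the $\binom{w}{n}$. Therefore (\ref{eq1}) holds for all such $g$.

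Taking $g = \binom{w+2}{4}$ gives $(w^{2}-1)/6 \in R$. Thus $\mathbb{Z}_{2}[w^{2}] \subseteq R$ and $w^{2} - 1 \in 2R$. By repeated squaring, $w^{2^{m}} - 1 \in 2^{m}R$ for all $m \geq 1$.

Now let $f$ satisfy the condition. Choose $m \geq 1$ with $2^{m}f \in \mathbb{Z}_{2}[w^{2}]$, and put
\[ g(w) = \tfrac{1}{2}(w+1) \, w^{2^{m}} f(w). \]
This takes values in $\mathbb{Z}_{2}$ at odd integers by hypothesis, and at even integers because $2^{m} \geq m+1$. Since $f$ is even, (\ref{eq1}) says that $w^{2^{m}}f \in R$. Consequently
\[ f = w^{2^{m}}f - \frac{w^{2^{m}}-1}{2^{m}} \cdot 2^{m}f \]
lies in $R$. $\Box$

\begin{lemma}
\label{2.4}
The $\mathbb{Z}_{2}$-module $R$ has a basis $e_{0} = 1, e_{1}, e_{2}, \ldots$ such that $e_{k}$ has degree $2k$ in $w$ and $\mathbb{Z}_{2}e_{k}$ is the image of $\pi_{*}(bu \wedge X_{k})$.
\end{lemma}

\noindent{\bf Proof}

The $\mathbb{Q}_{2}[u]$-module $\pi_{*}(bu \wedge X_{k}) \otimes \mathbb{Q}$ is free on one generator $z_{k}(u,v)$ in dimension $4k$. By the splitting the $z_{k}$ form a $\mathbb{Q}_{2}[u]$-basis of $\mathbb{Q}_{2}[u,v^{2}]$, so the $z_{k}(1,w)$ form a $\mathbb{Q}_{2}$-basis of $\mathbb{Q}_{2}[w^{2}]$. The degree of $z_{k}(1,w)$ is at most $2k$, and so exactly $2k$ by linear independence.

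Thus $R$ is the direct sum of the images of the $\pi_{*}(bu \wedge X_{k})$, and the $k$-th image is a non-zero $\mathbb{Z}_{2}$-submodule of the line $\mathbb{Q}_{2} \, z_{k}(1,w)$. It is not the whole line, since its elements take values in $\mathbb{Z}_{2}$ at all odd integers. Hence it is free of rank one. For $k=0$ it consists of the constants in $R$, which form $\mathbb{Z}_{2}$. $\Box$

\section{The Matrix modulo $2$}

\begin{lemma}
\label{3.1}
The kernel of the map $N : R/2R \to R/2R$ induced by $f(w) \mapsto f(3w) - f(w)$ is spanned by $e_{0} = 1$.
\end{lemma}

\noindent{\bf Proof}

Clearly $N(1) = 0$. Suppose that $f \in R$ and $f(3w) - f(w) \in 2R$. Evaluating at $1, 3, 3^{2}, \ldots$ and using that $f$ is even, we find
\[ f(\pm 3^{j}) \equiv f(1) \pmod{2} \qquad (j \geq 0). \]
Since $3$ and $-1$ generate $(\mathbb{Z}/2^{n})^{*}$ for all $n$, each odd integer $q$ is a $2$-adic limit of numbers $\pm 3^{j}$. By continuity $f(q) \equiv f(1) \pmod{2}$. Proposition \ref{2.3} now gives $(f - f(1))/2 \in R$, so $f$ is constant modulo $2R$. $\Box$

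\begin{proposition}
\label{3.2}
The matrix $A$ of $1 \wedge \psi^{3}$ satisfies $A_{k,k} = 9^{k}$ for $k \geq 0$ and $A_{k-1,k} \in \mathbb{Z}_{2}^{*}$ for $k \geq 1$.
\end{proposition}

\noindent{\bf Proof}

By Lemma \ref{2.4}, $\iota_{k,l}$ sends $e_{k}$ to $d_{l,k}e_{l}$ for some $d_{l,k} \in \mathbb{Z}_{2}$, with $d_{k,k} = 1$. The definition of $A$ therefore gives
\begin{equation}
\label{eq2}
e_{k}(3w) = \sum_{l \leq k} A_{l,k} \, d_{l,k} \, e_{l}(w).
\end{equation}
Comparing coefficients of $w^{2k}$ yields $A_{k,k} = 9^{k}$.

As $9^{k}$ is odd, (\ref{eq2}) shows that for each $n \geq 1$ the map $N$ restricts to a map of $n$-dimensional $\mathbb{Z}/2$-vector spaces
\[ \langle e_{1}, \ldots , e_{n} \rangle \longrightarrow \langle e_{0}, \ldots , e_{n-1} \rangle . \]
Its matrix in these bases is triangular, with determinant
\[ \prod_{k=1}^{n} A_{k-1,k} \, d_{k-1,k} \pmod{2} . \]
The map is injective by Lemma \ref{3.1}, so this product is odd. All its factors are $2$-adic integers, so each of them is odd. $\Box$

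\section{The Matrix Resolved}

By Proposition \ref{3.2}, the following result with $a_{k} = 9^{k}$ finishes the proof of Theorem \ref{1.1}.

\begin{theorem}
\label{4.1}
Suppose that $A \in U_{\infty}\mathbb{Z}_{2}$ has diagonal $a_{0}, a_{1}, \ldots$ and that every $A_{n,n+1}$ is odd. Let $B$ have the same diagonal, ones on the superdiagonal and zeros elsewhere. Let $U$ be the matrix with rows
\[ \rho_{0} = (1,0,0, \ldots), \qquad \rho_{n+1} = \rho_{n}(A - a_{n}I) . \]
Then $U \in U_{\infty}\mathbb{Z}_{2}$ and $UAU^{-1} = B$.
\end{theorem}

\noindent{\bf Proof}

The equations $\rho_{n}A = a_{n}\rho_{n} + \rho_{n+1}$ say that $UA = BU$. It remains to show that $\rho_{n}$ is zero in positions less than $n$ and odd in position $n$. This is true for $n=0$. Assume it for $n$, and let $s$ and $t$ be the entries of $\rho_{n}$ in positions $n$ and $n+1$. The matrix $A - a_{n}I$ is upper triangular with $(n,n)$ entry zero, so $\rho_{n+1}$ vanishes in positions $0, \ldots , n$. Its entry in position $n+1$ is
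\[ sA_{n,n+1} + t(a_{n+1} - a_{n}), \]
which is odd because $s$, $A_{n,n+1}$, $a_{n}$ and $a_{n+1}$ are all odd. $\Box$

\section{An application}

The same argument decides which Adams operations have such a normal form.

\begin{theorem}
\label{5.1}
Let $q$ be an odd integer. The matrix of $1 \wedge \psi^{q}$ is conjugate in $U_{\infty}\mathbb{Z}_{2}$ to the bidiagonal matrix with diagonal $1, q^{2}, q^{4}, \ldots$ and superdiagonal $1,1,1,\ldots$ if and only if $q \equiv \pm 3 \pmod{8}$.
\end{theorem}

\noindent{\bf Proof}

If $q \equiv \pm 3 \pmod{8}$ then $q$ and $-1$ generate every $(\mathbb{Z}/2^{n})^{*}$. So \S3 holds with $q$ and $q^{2}$ in place of $3$ and $9$, and Theorem \ref{4.1} applies.

Conversely, suppose that the matrix of $1 \wedge \psi^{q}$ has the stated conjugacy class. Then its $(0,1)$ entry is odd, because the parity of this entry is a homomorphism $U_{\infty}\mathbb{Z}_{2} \to \mathbb{Z}/2$. The proof of Proposition \ref{3.2} showed that $d_{0,1}$ is odd. Evaluating the analogue of (\ref{eq2}) for $\psi^{q}$ at $w=1$, we see that $e_{1}(q) - e_{1}(1)$ is odd. Since $e_{1}$ is linear in $w^{2}$,
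\[ e_{1}(q) - e_{1}(1) = \frac{q^{2}-1}{8} \, \bigl( e_{1}(3) - e_{1}(1) \bigr) . \]
Both factors lie in $\mathbb{Z}_{2}$, so $(q^{2}-1)/8$ is odd. That is, $q \equiv \pm 3 \pmod{8}$. $\Box$

\begin{thebibliography}{99}

\bibitem{A} J.F. Adams: {\em Stable Homotopy and Generalised Homology}; University of Chicago Press (1974).

\bibitem{AHS} J.F. Adams, A.S. Harris and R.M. Switzer: Hopf algebras of cooperations for real and complex K-theory; Proc. London Math. Soc. (3) 23 (1971) 385--408.

\bibitem{BS} J. Barker and V.P. Snaith: $\psi^{3}$ as an upper triangular matrix; K-Theory 36 (2005) 91--114. Section numbers refer to arXiv:math/0502472.

\bibitem{BOSS} M. Behrens, K. Ormsby, N. Stapleton and V. Stojanoska: On the ring of cooperations for $2$-primary connective topological modular forms; arXiv:1501.01050.

\bibitem{Bo} A.K. Bousfield: The localization of spectra with respect to homology; Topology 18 (1979) 257--281.

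\bibitem{ccw} F. Clarke, M.D. Crossley and S. Whitehouse: Bases for cooperations in K-theory; K-Theory 23 (2001) 237--250.

\bibitem{Mah} M. Mahowald: $bo$-Resolutions; Pacific J. Math. 92 (1981) 365--383.

\bibitem{SnTri} V.P. Snaith: The upper triangular group and operations in algebraic K-theory; Topology 41 (2002) 1259--1275.

\bibitem{SnBook} V.P. Snaith: {\em Stable Homotopy Around the Arf-Kervaire Invariant}; Progress in Mathematics 273, Birkh\"auser (2009).

\bibitem{SW} L. Stanley and S. Whitehouse: Upper triangular matrices and operations in odd primary connective K-theory; arXiv:1204.4033.

\end{thebibliography}
\end{document}
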